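\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\uE}{\underline{E}}
\newcommand{\rH}{\mathrm H}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\gdim}{\underline{gd}}

\begin{document}

\title[Dimension invariants and stars of groups]{Dimension invariants of outer automorphism groups via stars of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
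We give a short proof of the theorem of Degrijse and Souto that, for a dimension rigid CAT(0) Gromov-hyperbolic group $G$, the geometric dimension for proper actions of $\Out(G)$ or $\Aut(G)$ can exceed the virtual cohomological dimension by an arbitrarily large amount. Our $G$ is a right angled Coxeter group with a splitting over finite groups that is preserved by every automorphism. As a result, $\Out(G)$ is virtually an explicit direct product, and no outer space is needed.
\end{abstract}
\maketitle

\section{Introduction}

A model for $\uE G$, where $G$ is a discrete group, is a $G$-CW-complex with finite stabilizers in which every finite subgroup has contractible fixed point set. It is cocompact if it has finitely many orbits of cells. We write $\gdim(G)$ for the least dimension of a model. If $G$ is virtually torsion-free, then its virtual cohomological dimension satisfies $\vcd(G)\le\gdim(G)$. Leary and Nucinkis \cite{LN} showed that this inequality can be strict, and Leary and Petrosyan \cite{LP} gave examples with a cocompact model. Degrijse and Souto \cite{DS} then found such examples among the automorphism groups of hyperbolic groups which themselves show no gap, in the following strong sense.

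\begin{defi}[\cite{DS}]
A virtually torsion-free group $G$ is \emph{dimension rigid} if $\gdim(\Gamma)=\vcd(\Gamma)$ whenever $G$ is normal and of finite index in $\Gamma$.
\end{defi}

The purpose of this note is to give a simpler proof of their main theorem. We obtain it in a slightly sharper form: the group is a right angled Coxeter group, and it serves for $\Out$ and $\Aut$ at once.

\begin{thm}\label{main}
Let $r\ge0$. There is a dimension rigid, CAT(0), Gromov-hyperbolic right angled Coxeter group $G$ such that each of the groups $H=\Out(G)$ and $H=\Aut(G)$ is virtually torsion-free, has a cocompact model for $\uE H$, and satisfies
$$\vcd(H)\le\gdim(H)-r.$$
\end{thm}

Let us describe the strategy. As in \cite{DS}, the gap comes from a finite extension of a direct product of hyperbolic Coxeter groups $W_p$ whose nerves are Moore spaces. The problem is to transfer it to an outer automorphism group. Degrijse and Souto take a free product. The direct products then appear only as stabilizers in the outer space of Guirardel and Levitt \cite{GL}, and their proof goes through the contractibility of that space and of its fixed point sets, a combinatorial estimate on its cells, a spectral sequence, and Dunwoody's accessibility theorem.

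We replace the free product by a star of groups. Its centre is $F=(\Z/2)^{2k}$, its edge groups are the coordinate hyperplanes $F_p\subset F$, and its leaves are the groups $W_p\times F_p$. No edge group contains another, so no edge can slide along another. It turns out that all of $\Aut(G)$ acts on the Bass--Serre tree, and that $\prod W_p$ has \emph{finite index} in $\Out(G)$. The claims about $\Out(G)$ are then claims about a direct product, while dimension rigidity and the model for $\uE\Aut(G)$ are read off from the tree. We also dispense with Bredon cohomology, since one explicit relative cycle gives the lower bound for $\gdim$. Beyond textbook material we use only the generators of Tits and M\"uhlherr for the automorphism group of a right angled Coxeter group, which \cite{DS} uses as well.

Several ideas here are due to others. Coxeter groups with Moore spaces as nerves go back to Bestvina \cite{Be}, and the drop of $\vcd$ in their products to Dranishnikov \cite{Dr}. Bounding $\gdim$ by means of the singular set of a finite extension of a Coxeter group is the method of \cite{LP}. These ideas are combined in \cite{DS}, and Section~\ref{sec:blocks} is an explicit version of the construction given there. The automorphisms coming from $\prod W_p$ are twists in the sense of Levitt \cite{Le}, and the principle that a splitting without slides is rigid is due to Forester \cite{Fo}. Semidirect product decompositions like the one in Section~\ref{sec:star} are studied in \cite{GPR}. For right angled Artin groups, defining graphs have been designed to produce a prescribed outer automorphism group, up to finite index, in \cite{WB,Wi}. Our contribution is the choice of $G$ and the short argument that it permits.

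\section{Cohomological and geometric tools}\label{sec:tools}

This section collects the general facts by which we estimate dimensions. See \cite{Br,Lu} for background. Both $\vcd$ and $\gdim$ are monotone under inclusion, and cohomological dimension is subadditive in extensions \cite[VIII.2.4]{Br}. If a virtually torsion-free group $\Gamma$ acts properly and cocompactly on a contractible CW-complex $X$, then by \cite[VIII.7.6]{Br}
\begin{equation}\label{eq:vcd}
\vcd(\Gamma)=\max\{n\mid \rH^n_c(X)\ne0\},
\end{equation}
where $\rH^*_c$ is computed from finitely supported integral cellular cochains.

The singular set $X_\sing$ of a $\Gamma$-CW-complex $X$ is the subcomplex of points with non-trivial stabilizer. We call the other cells \emph{free}.

\begin{lem}\label{lem:sing}
Let $X$ be a $d$-dimensional model for $\uE\Gamma$. If some non-zero $d$-chain of free cells has its boundary in $X_\sing$, then $\gdim(\Gamma)=d$.
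\end{lem}

\begin{proof}
There are no $(d+1)$-cells, so $\rH_d(X,X_\sing)\ne0$. Any other model $X'$ is equivariantly homotopy equivalent to $X$, and equivariant maps and homotopies preserve singular sets. Hence $\rH_d(X',X'_\sing)\ne0$, and $\dim X'\ge d$.
\end{proof}

The next lemma is standard; compare \cite[Prop.~5.1]{LW} and \cite[\S5]{DS}.

\begin{lem}\label{lem:tree}
Let $\Gamma$ act on a tree $T$ without inversions and with finite quotient. For $v$ and $e$ ranging over orbit representatives of vertices and edges, let $X_v$ and $X_e$ be models for $\uE\Gamma_v$ and $\uE\Gamma_e$. Then there is a model for $\uE\Gamma$ of dimension $\max_{v,e}\{\dim X_v,\dim X_e+1\}$, which is cocompact if all $X_v$ and $X_e$ are.
\end{lem}

\begin{proof}
If $gv$ is an endpoint of $e$, then $gX_v\subset\Gamma\times_{\Gamma_v}X_v$ is a model for $\uE\Gamma_e$, so it receives a cellular $\Gamma_e$-map from $X_e$. Use these maps to attach the cylinders $(\Gamma\times_{\Gamma_e}X_e)\times[0,1]$ to $\bigsqcup_v\Gamma\times_{\Gamma_v}X_v$. The result is a $\Gamma$-CW-complex $X$ with finite stabilizers and an equivariant map to $T$. For finite $K\le\Gamma$, the set $T^K$ is a non-empty tree, and $X^K$ is a tree of spaces over $T^K$ with contractible vertex and edge spaces. So $X^K$ is contractible.
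\end{proof}

\section{Construction of the building blocks}\label{sec:blocks}

The aim of this section is Proposition~\ref{prop:blocks} below. We first fix notation.

\subsection{Right angled Coxeter groups}\label{sec:racg}
The facts in this subsection can be found in \cite{Da}. Let $L$ be a finite flag complex. For a vertex $s$, we write $L\setminus\St(s)$ for the full subcomplex on the vertices that are neither equal nor adjacent to $s$. The right angled Coxeter group $W$ of $L$ is generated by the vertices of $L$, with the relations that each generator is an involution and that adjacent generators commute. The vertices of a full subcomplex $J$ generate a copy $\gen J$ of the Coxeter group of $J$, and $\gen J\cap\gen{J'}=\gen{J\cap J'}$. The subgroup $[W,W]$ is torsion-free of finite index. The group $W$ is Gromov-hyperbolic if every $4$-cycle in $L$ has a diagonal \cite[Cor.~12.6.3]{Da}.

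The Davis complex $\Sigma$ is the cube complex with vertex set $W$ and with a cube on each coset $w\gen\sigma$, for $\sigma$ a simplex of $L$. It is CAT(0), of dimension $\dim L+1$. The group $W\rtimes\Aut(L)$ acts on it properly, cocompactly and isometrically by $(w,\theta)\cdot x=w\theta(x)$. A finite group of isometries of $\Sigma$ has a non-empty convex fixed point set. So the barycentric subdivision $\Sigma'$ is a model for $\uE\Gamma$ for every group $\Gamma$ acting properly on the cube complex $\Sigma$.

If $L\setminus\St(s)\neq\emptyset$ for all $s$, then $W$ has trivial centre. Since $\Aut(L)$ acts faithfully on $W/[W,W]$, we may in that case regard $W\rtimes\Aut(L)$ as a subgroup of $\Aut(W)$.

\subsection{The building blocks and their products}

\begin{prop}\label{prop:blocks}
For each integer $p\ge2$ there is a connected flag complex $L_p$ whose maximal simplices are $25p$ triangles, with Coxeter group $W_p$ and Davis complex $\Sigma_p$, such that the following hold.
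\begin{itemize}
\item[(a)] Every $4$-cycle in $L_p$ has a diagonal.
\item[(b)] For each vertex $s$, the complex $L_p\setminus\St(s)$ is non-empty and connected, and $s$ is the intersection of the triangles containing it.
\item[(c)] $\rH^3_c(\Sigma_p)\cong\Z/p$. In particular, $\vcd(W_p)=3$.
\item[(d)] For some $Q_p\le\Aut(L_p)$, the $(W_p\rtimes Q_p)$-complex $\Sigma'_p$ carries a non-zero $3$-chain $z_p$ of free cells with boundary in the singular set.
\end{itemize}
\end{prop}

Before proving this, we deduce the gap for direct products. For the rest of the paper fix $k\ge1$ and put
$$I=\{2,\dots,2k+1\},\qquad A_p=W_p\rtimes\Aut(L_p)\le\Aut(W_p),$$
$$A=\prod_{p\in I}A_p,\qquad Y=\prod_{p\in I}\Sigma'_p.$$
Then $A$ is virtually torsion-free, and $Y$ is a cocompact model for $\uE A$ of dimension $6k$.

\begin{cor}\label{cor:gap}
We have $\vcd(A)\le5k$ and $\gdim(A)=6k$.
\end{cor}

\begin{proof}
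The finitely supported cochain complex of a product is the tensor product of those of the factors. By right exactness of the tensor product,
$$\rH^6_c(\Sigma_p\times\Sigma_{p+1})\cong\Z/p\otimes\Z/(p+1)=0.$$
Hence $\vcd(A_p\times A_{p+1})\le5$ by \eqref{eq:vcd}, and $A$ is a product of $k$ such groups.

For the action of $B=\prod_{p\in I}(W_p\rtimes Q_p)\le A$ on $Y$, a product cell is free exactly when all its factors are. So Lemma~\ref{lem:sing} applies to the chain $z_2\times\dots\times z_{2k+1}$, and gives $\gdim(A)\ge\gdim(B)=6k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:blocks}}
Take a cycle $a=(a_i)_{i\in\Z/5}$, two cycles $b=(b_i)_{i\in\Z/5p}$ and $c=(c_i)_{i\in\Z/5p}$, and one more vertex $o$. For every $i\in\Z/5p$, join
$$b_i\text{ to }a_i\text{ and }a_{i+1},\qquad c_i\text{ to }b_i\text{ and }b_{i+1},\qquad o\text{ to }c_i.$$
Let $L_p$ be the flag complex of this graph. We picture $a,b,c,o$ as layers, from bottom to top. A clique lies in two consecutive layers and has at most two vertices in each. It follows that the maximal simplices are the $25p$ triangles
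$$x_iy_iy_{i+1},\qquad x_ix_{i+1}y_{i+1},\qquad oc_ic_{i+1},$$
where $(x,y)$ is $(b,a)$ or $(c,b)$. If $a$ had length $5p$, these would form a disc with boundary $a$, made of two annuli and a cone. Thus $L_p$ is a disc whose boundary has been wrapped $p$ times around a circle. Give the triangles the orientation of the disc. Then:
\begin{itemize}
\item[(i)] An edge not in $a$ lies in exactly two triangles, which induce opposite orientations on it. One can pass from any triangle to any other by crossing such edges.
\item[(ii)] An edge in $a$ lies in exactly $p$ triangles, which all induce the same orientation on it.
\end{itemize}

\smallskip
\noindent\emph{Proof of} (a). Let $C$ be a $4$-cycle without a diagonal. If $C$ contains $o$, then the opposite vertex is some $b_i$, and the other two are $c_{i-1}$ and $c_i$, which are adjacent. So $o\notin C$. Let $x$ be the highest layer that $C$ meets. As $x$ has length at least $5$, it does not contain $C$. Take a maximal arc of $C$ in $x$. Its neighbours in $C$ lie in the layer $y$ just below. If the arc is $x_i$, they are $y_i$ and $y_{i+1}$, which span a diagonal. If it is $x_ix_{i+1}$, the absence of diagonals forces them to be $y_i$ and $y_{i+2}$, which are not adjacent. If it is $x_ix_{i+1}x_{i+2}$, the fourth vertex lies in $\{y_i,y_{i+1}\}\cap\{y_{i+2},y_{i+3}\}=\emptyset$. Each case is a contradiction.

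\smallskip
\noindent\emph{Proof of} (b). By shifting indices we may assume that $s\in\{o,c_0,b_0,a_0\}$. In the first three cases, $L_p\setminus\St(s)$ meets each layer in a connected or empty set, and the non-empty pieces are joined by an initial segment of the path $a_2b_2c_2o$. For $s=a_0$, it contains $o$ and all of $c$, every remaining $b_i$ is adjacent to $c_i$, and the remaining vertices $a_2,a_3$ of $a$ are adjacent to $b_2$, which also remains.

For the second claim, let $suv$ be any triangle containing $s$. The edge $su$ lies in a second triangle, which omits $v$. Likewise some triangle contains $s$ and omits $u$.

\smallskip
\noindent\emph{Proof of} (c). For $w\in W_p$ and a positively oriented triangle $\tau=(s_1,s_2,s_3)$, let $[w,\tau]$ be the cube $w\gen\tau$, oriented by the edges from $w$ to $ws_1,ws_2,ws_3$. The group of finitely supported $3$-cochains is generated by these symbols, subject to $[ws,\tau]=-[w,\tau]$ for $s\in\tau$. To obtain $\rH^3_c(\Sigma_p)$ we kill the coboundaries of the squares $w\gen e$, which are
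$$\pm\sum_{\tau\supset e}[\tau:e]\,[w,\tau],$$
with $[\tau:e]=\pm1$ the incidence number in $L_p$. By (i), the edges $e$ not in $a$ identify all $[w,\tau]$ with given $w$ to a single generator $\xi_w$. By (ii), the edges in $a$ give $p\xi_w=0$. So $\rH^3_c(\Sigma_p)$ has generators $\xi_w$ and relations $\xi_{ws}=-\xi_w$ and $p\xi_w=0$, for all $w$ and all vertices $s$. Sending $\xi_w$ to $(-1)^{\ell(w)}$, where $\ell$ is word length, is an isomorphism onto $\Z/p$.

\smallskip
\noindent\emph{Proof of} (d). Let $Q_p\cong\Z/p$ be generated by the shift of indices by $5$. It fixes $a$ pointwise and permutes the triangles freely. Identify the cube $\gen\tau$ with $[0,1]^\tau$, with the vertex $1\in W_p$ at the origin, and put
$$z_p=\sum_\tau\,[0,\tfrac12]^\tau,$$
each summand being oriented like $[1,\tau]$. This is a non-zero chain in $\Sigma_p'$. An element of $W_p\rtimes Q_p$ fixing an interior point of $[0,\frac12]^\tau$ preserves the cube $\gen\tau$ and its nearest vertex $1$. It therefore lies in $Q_p$ and preserves $\tau$, so it is trivial. Hence the cells of $z_p$ are free.

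The face of $[0,\frac12]^\tau$ on which the $s$-coordinate equals $\frac12$ is fixed by $s$. The other faces are the squares $[0,\frac12]^e$, for $e$ an edge of $\tau$. If $e$ is not in $a$, these cancel in $\partial z_p$ by (i). If $e$ is in $a$, they are fixed by $Q_p$. So $\partial z_p$ lies in the singular set.\qed

\begin{rem}
An iterated barycentric subdivision, as suggested in \S3.3 of the arXiv version of \cite{DS}, would not satisfy (a): the midpoint of an edge lying in exactly two triangles has as its link a $4$-cycle without a diagonal. This is one reason for giving $L_p$ explicitly.
\end{rem}

\section{The automorphisms of a star of groups}\label{sec:star}

In this section we define $G$ and determine its automorphism group. Take the disjoint union of the complexes $L_p$, $p\in I$, and a simplex with vertices $t_p$, $p\in I$. Join $t_q$ to every vertex of $L_p$ whenever $q\ne p$. Let $\Lambda$ be the resulting flag complex, and let $G$ be its right angled Coxeter group. Consider the subgroups
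$$F=\gen{t_q\mid q\in I},\qquad F_p=\gen{t_q\mid q\ne p},\qquad V_p=W_p\times F_p.$$
The presentation of $G$ shows that it is the fundamental group of a star of groups with centre $F$, leaves $V_p$ and edge groups $F_p=F\cap V_p$. The Bass--Serre tree $T$ has the cosets $gF$ and $gV_p$ as vertices, and an edge $gF_p$ joining $gF$ to $gV_p$.

\begin{lem}\label{lem:hyp}
The group $G$ is virtually torsion-free, CAT(0) and Gromov-hyperbolic.
\end{lem}

\begin{proof}
By Section~\ref{sec:racg}, we need only find a diagonal in each $4$-cycle of $\Lambda$. A cycle containing no $t_p$ lies in a single $L_p$, where Proposition~\ref{prop:blocks}(a) applies. Suppose that the cycle contains $t_p$ and that the opposite vertex $s$ is not adjacent to $t_p$. Then $s\in L_p$. The common neighbours of $s$ and $t_p$ are the $t_q$ with $q\neq p$, and these are pairwise adjacent.
\end{proof}

Let $S\le\Aut(G)$ be the group of automorphisms that preserve $F$ and each $V_p$, and that induce an element of $A_p$ on $V_p/F_p=W_p$ for each $p$. The resulting homomorphism $S\to A$ has finite kernel, because an element of the kernel sends each generator $s$ of $G$ into the finite set $sF$. It also has a section: let $(\alpha_p)\in A$ act as $\alpha_p$ on $W_p$ and trivially on $F$. Thus
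\begin{equation}\label{eq:S}
A\text{ has finite index in }S,\text{ and }Y\text{ is a cocompact model for }\uE S.
\end{equation}

\begin{prop}\label{prop:aut}
The centre of $G$ is trivial and $\Aut(G)=G\rtimes S$. In particular, $\Out(G)\cong S$.
\end{prop}

The proof uses the following classical result. Let $W$ be the right angled Coxeter group of a finite flag complex $L$. Given a vertex $s$ and a component $U$ of $L\setminus\St(s)$, the \emph{partial conjugation} $\chi_{s,U}$ conjugates the generators in $U$ by $s$ and fixes the other generators.

\begin{thm}[Tits \cite{Ti}, M\"uhlherr \cite{Mu}]\label{thm:TM}
The group $\Aut(W)$ is generated by the partial conjugations together with the automorphisms that permute the subgroups $\gen\sigma$, where $\sigma$ ranges over the maximal simplices of $L$.
\end{thm}

More precisely, Tits shows that the automorphisms of the second kind form a complement to the normal subgroup of automorphisms sending each generator to a conjugate of itself. M\"uhlherr shows that this normal subgroup is generated by partial conjugations. See \cite[\S1]{GPR} for this formulation.

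\begin{proof}[Proof of Proposition \ref{prop:aut}]
We first check that both kinds of generators lie in the subgroup $\Inn(G)S$ of $\Aut(G)$.

Since $\Lambda\setminus\St(t_p)=L_p$ is connected, the only partial conjugation by $t_p$ is inner. For $s\in L_p$, Proposition~\ref{prop:blocks}(b) shows that $\Lambda\setminus\St(s)$ has exactly two components: $U=L_p\setminus\St(s)$, and the cone $U'$ over $\bigsqcup_{q\ne p}L_q$ with apex $t_p$. Now $\chi_{s,U}$ is conjugation by $s$ on $W_p$ and fixes all other generators, so it lies in $S$. The product $\chi_{s,U}\chi_{s,U'}$ is inner.

Next let $\varphi$ permute the groups of the maximal simplices of $\Lambda$. These groups are $F$, of order $2^{2k}$, and the groups $\gen\tau\times F_p$, of order $2^{2k+2}$, where $p\in I$ and $\tau$ is a triangle of $L_p$. So $\varphi$ preserves $F$ and permutes the intersections $(\gen\tau\times F_p)\cap F=F_p$. As $F_p$ arises in this way from exactly $25p$ maximal simplices, $\varphi$ preserves each $F_p$. Hence it permutes the groups $\gen\tau\times F_p$ with $p$ fixed, and preserves the group $V_p$ that they generate. The induced automorphism of $W_p$ permutes the groups $\gen\tau$, and therefore permutes their intersections of order two. By Proposition~\ref{prop:blocks}(b), these are precisely the groups $\gen s$ with $s$ a vertex of $L_p$. So the induced automorphism permutes the vertices and the triangles of $L_p$, that is, it lies in $\Aut(L_p)$. Thus $\varphi\in S$, and $\Aut(G)=\Inn(G)S$ by Theorem~\ref{thm:TM}.

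Finally, suppose that conjugation by $g\in G$ lies in $S$. Then $g$ normalizes each $V_p$. Since $V_p$ is infinite and the edge groups are finite, $V_p$ fixes only one vertex of $T$. So $g$ fixes that vertex, which means that $g\in V_p$. No vertex of $\Lambda$ lies in every $V_p$, so $g\in\bigcap_pV_p=1$. This shows both that the centre of $G$ is trivial and that $\Inn(G)\cap S=1$.
\end{proof}

\section{Dimension rigidity and the main theorem}

We now finish the proof by letting $\Aut(G)=G\rtimes S$ act on $T$. Since $S$ preserves each of the groups $P\in\{F,F_p,V_p\}$, the formula
$$(g,\varphi)\cdot xP=g\varphi(x)P$$
extends the action of $G$ on $T$ to $\Aut(G)$. The orbits are unchanged, there are no inversions, and the stabilizer of the trivial coset $P$ is $P\rtimes S$. Passing to the induced automorphism of $V_p/F_p=W_p$ defines a homomorphism
$$\pi_p\colon V_p\rtimes S\to A_p,$$
whose restriction to $V_p$ is the projection onto $W_p$. So $V_p\rtimes S$ acts on $\Sigma_p$ through $\pi_p$, and its subgroup $V_p$ acts properly and cocompactly.

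\subsection{Finite extensions}

\begin{prop}\label{prop:rigid}
If $G$ is normal and of finite index in $\Gamma$, then $\vcd(\Gamma)=\gdim(\Gamma)=3$. In particular, $G$ is dimension rigid.
\end{prop}

\begin{proof}
Conjugation gives a homomorphism $\Gamma\to\Aut(G)$, and hence an action of $\Gamma$ on $T$ extending that of $G$. Each stabilizer in $\Gamma$ contains the corresponding stabilizer in $G$ with finite index. So the stabilizers of the vertex $F$ and of the edges $F_p$ are finite, and have a point as a model. The stabilizer of the vertex $V_p$ acts on $\Sigma_p$ through $\pi_p$. This action is proper, because it is proper on the finite index subgroup $V_p$. So this stabilizer has the $3$-dimensional model $\Sigma_p'$. Lemma~\ref{lem:tree} now gives the last inequality in
$$3=\vcd(W_p)\le\vcd(\Gamma)\le\gdim(\Gamma)\le3,$$
and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
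Choose $k\ge r+3$. By Lemma~\ref{lem:hyp} and Proposition~\ref{prop:rigid}, the group $G$ is CAT(0), Gromov-hyperbolic and dimension rigid.

By Proposition~\ref{prop:aut} and \eqref{eq:S}, the group $\Out(G)\cong S$ is virtually torsion-free and has the cocompact model $Y$. Corollary~\ref{cor:gap} gives
$$\vcd(\Out(G))\le5k\le 6k-r=\gdim(\Out(G))-r.$$

We turn to $\Aut(G)=G\rtimes S$. If $N\le S$ is torsion-free of finite index, then $[G,G]\rtimes N$ is torsion-free of finite index in $\Aut(G)$. Its cohomological dimension is at most $\vcd(G)+\vcd(S)\le3+5k$. As $\Aut(G)$ contains $S$, we obtain
$$\vcd(\Aut(G))\le5k+3\le6k-r\le\gdim(\Aut(G))-r.$$

It remains to find a cocompact model for $\uE\Aut(G)$. By Lemma~\ref{lem:tree}, it is enough to find one for each stabilizer of the action on $T$. The groups $F\rtimes S$ and $F_p\rtimes S$ map onto $S$ with finite kernel, so $Y$ is a cocompact model for them. Let $V_p\rtimes S$ act on $\Sigma'_p\times Y$, through $\pi_p$ on the first factor and through the quotient $S$ on the second. The normal subgroup $V_p$ acts properly and cocompactly on the first factor, and the quotient $S$ does so on the second. Hence the action on the product is proper and cocompact. The fixed point set of a finite subgroup is a product of two contractible sets, so $\Sigma'_p\times Y$ is a cocompact model for $\uE(V_p\rtimes S)$.\qed

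\end{document}
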